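\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,bm,booktabs}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ONB}{\mathcal{O}_{NB}}
\newcommand{\YFO}{Y_B^{\rm FO}}
\newcommand{\Yobs}{Y_B^{\rm obs}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GeV}{~{\rm GeV}}

\title{Electromagnetic leptogenesis without resonance:\\
electroweak-scale neutrinos and the trace anomaly of the plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Electromagnetic leptogenesis (EMLG) with electroweak-scale right-handed neutrinos has so far relied on a mass degeneracy, at the level of $2\times10^{-8}$ in the most recent analysis. We show that no degeneracy is needed. Scatterings through the dipole operator $\ONB=(\bar L\sigma^{\mu\nu}N)\tilde HB_{\mu\nu}$ decouple while the neutrinos are relativistic. At that time the trace anomaly of the Standard Model plasma drives them out of equilibrium, even from a thermal initial state. Flavour asymmetries result, and a seesaw-size Yukawa coupling later converts them into baryon number. We solve the momentum- and helicity-resolved transport equations analytically and prove an explicit bound on the remainder. For $M_1=500\GeV$, $M_2=1~{\rm TeV}$ and $1-3c_s^2=2\times10^{-4}$, the observed $\Yobs\simeq8.7\times10^{-11}$ is obtained from a thermal state at $3\times10^{6}\GeV$. With a vanishing initial abundance the trace anomaly is not needed, and an initial temperature of $2\times10^5\GeV$ suffices.
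\end{abstract}

\section{Introduction}
\label{sec:1}

Any dynamical account of the baryon asymmetry of the Universe (BAU), $\Yobs\simeq8.7\times10^{-11}$~\cite{Planck}, must violate baryon number, C and CP, and must operate out of equilibrium~\cite{Sakharov}. In leptogenesis~\cite{FY}, right-handed neutrinos create a lepton asymmetry and electroweak sphalerons pass part of it to the baryons.

In electromagnetic leptogenesis (EMLG), introduced by Bell, Kayser and Law~\cite{BKL}, the CP-violating couplings are transition dipole moments. Bringing the heavy neutrinos down to the electroweak scale has proved difficult. Within a gauge-invariant effective field theory (EFT), Takada found a freeze-out asymmetry $\YFO\lesssim10^{-17}$ for a hierarchical spectrum with $M_1=500\GeV$~\cite{TakadaI}. The known remedy is the self-energy resonance~\cite{PU}, applied to EMLG in ref.~\cite{CMPS}. With $(M_2-M_1)/M_1\simeq1.3\times10^{-10}$, ref.~\cite{TakadaII} obtained $\YFO$ up to $4\times10^{-9}$ from decays and inverse decays. The most complete analysis to date~\cite{TakadaIII} adds scatterings and coherent evolution, averaged over momenta. For its benchmark at $M_1=1~{\rm TeV}$ it reaches $\Yobs$ provided that
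\begin{equation}
\label{eq:old}
\frac{M_2-M_1}{M_1}\lesssim2.3\times10^{-8}.
\end{equation}

These studies concern temperatures $T\lesssim M_1$. At $T\gg M_i$ the dipole rate grows as $T^5$, whereas the energy splitting of the two states falls as $1/T$. The CP asymmetry per collision is set by their ratio, so it grows as $T^6$ and needs no degeneracy. The apparent obstacle is that a relativistic thermal distribution stays thermal under redshift. However, the Standard Model (SM) plasma is not exactly scale invariant, and its temperature does not redshift exactly like a momentum. We show that this mismatch is enough to produce the BAU.

Several ingredients come from earlier work. Flavour asymmetries from the coherence of relativistic singlets are the basis of leptogenesis via oscillations~\cite{ARS,AS}, which starts from a vanishing abundance and can work without degeneracy~\cite{DG}. Dimension-six operators have been studied in that setting in refs.~\cite{UVosc,FHW}. Varying entropy degrees of freedom were identified as a source of non-equilibrium in ref.~\cite{KMP}, for quasi-degenerate neutrinos at electroweak temperatures. The trace anomaly also enters gravitational baryogenesis~\cite{GravB}, through the Ricci scalar. The conversion of flavour asymmetries into $B-L$ by selective washout is known from refs.~\cite{ALN,washin}. To our knowledge, what is new here is leptogenesis driven by the trace anomaly at relativistic decoupling, its solution with a proven error bound, and the resulting removal of condition~(\ref{eq:old}).

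Our results are as follows.

(i) For thermal initial conditions and the flavour structure of sec.~\ref{sec:4.1},
\begin{equation}
\label{eq:main}
\YFO=\frac{525}{514}\,\frac{1-3c_s^2}{g_\star\,\kappa}\,(\eta+R),
\qquad
\kappa\coloneqq\frac{28}{27\pi^3}\,C^2\,(M_2^2-M_1^2)\,M_0^2 .
\end{equation}
Here $c_s$ is the speed of sound, $C$ is the Wilson coefficient and $M_0\simeq7.1\times10^{17}\GeV$. The number $\eta$ lies between $0.83$ and $0.91$, and the remainder $R=\mathcal O(1/\kappa)$ is bounded in eq.~(\ref{eq:R}).

(ii) The masses enter only through $\kappa$, so the BAU fixes a combination of coupling and masses and does not restrict the mass ratio. In particular $M_1=500\GeV$ and $M_2=2M_1$ reproduce $\Yobs$. This splitting exceeds the limit~(\ref{eq:old}) by more than seven orders of magnitude.

(iii) For a vanishing initial abundance the same spectrum gives yields above $10^{-7}$, without any input from the trace anomaly.

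The cost is a hotter Universe than in the resonant scenario, with smaller dipoles and a correspondingly higher EFT cutoff. We also use the neutrino Yukawa couplings, which are switched off in refs.~\cite{TakadaII,TakadaIII}, although they need not violate CP.

Section~\ref{sec:2} collects the Lagrangian, the rates and the transport equations. Section~\ref{sec:3} identifies the departure from equilibrium and the CP source, and sec.~\ref{sec:4} reduces the kinetics to a solvable system. The results are given in sec.~\ref{sec:5} and discussed in sec.~\ref{sec:6}, and sec.~\ref{sec:7} concludes. The proofs are in the appendices.

\section{Prerequisites}
\label{sec:2}

\subsection{Effective Lagrangian}
\label{sec:2.1}

We add two right-handed neutrinos to the SM. In their mass basis,
\begin{equation}
\label{eq:L}
-\mathcal L\supset\frac12M_i\overline{N_i^c}N_i
+y_{\alpha i}\bar L_\alpha\tilde HN_i
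+C_{\alpha i}\,(\bar L_\alpha\sigma^{\mu\nu}P_RN_i)\tilde HB_{\mu\nu}+\text{h.c.},
\end{equation}
with $\Delta M^2\coloneqq M_2^2-M_1^2>0$. The coefficient $C_{\alpha i}$ is $C_{NB,\alpha i}/M_\Psi^2$ in the notation of ref.~\cite{TakadaII}. As in that work, $\ONB$ is the only higher-dimensional operator containing $N$ that we keep. As in ref.~\cite{TakadaIII}, its coefficients are independent EFT inputs. We do not use the $10~{\rm TeV}$ completion of ref.~\cite{TakadaII}, whose scale lies below our temperatures.

A Weinberg operator supplies the part of the light-neutrino mass matrix not generated by $y_{\alpha i}$. It is far out of equilibrium at $T\ll10^{12}\GeV$ and plays no further role. The Universe is radiation dominated below an initial temperature $T_R$, with Hubble rate
\begin{equation}
\Hub=\frac{T^2}{M_0},\qquad M_0\coloneqq\frac{M_{\rm Pl}}{1.66\sqrt{g_\star}}=7.11\times10^{17}\GeV,\qquad g_\star=106.75 .
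\end{equation}
All asymmetries vanish at $T_R$.

\subsection{Symmetric-phase rates}
\label{sec:2.2}

For $T\gg M_i$ the leading processes are the three $2\leftrightarrow2$ crossings of the dipole vertex. Summed over spins and the two weak components, the squared amplitude is
\begin{equation}
\sum|\mathcal M|^2=64\,|C_{\alpha i}|^2\,\bigl|(p_N\cdot p_B)(p_L\cdot p_B)\bigr| .
\end{equation}
Only the positive helicity of $N$ contributes, and the negative helicity takes part in the CP-conjugate reactions. The angular averages $\langle\hat t\hat u\rangle=\hat s^2/6$ and $\langle|\hat t|\rangle=\hat s/2$ give the cross sections, summed over the internal states of the target:
\begin{equation}
\sigma_{N\bar L\to HB}=\frac{|C_{\alpha i}|^2\hat s}{6\pi},\qquad
\sigma_{NB\to LH}=\sigma_{NH^\dagger\to LB}=\frac{|C_{\alpha i}|^2\hat s}{2\pi}.
\end{equation}
Like refs.~\cite{TakadaII,TakadaIII}, we use Maxwell--Boltzmann statistics in the collision terms.\footnote{The squared amplitude and the $N\bar L$ and $NH^\dagger$ cross sections agree with the massless limit of ref.~\cite{TakadaIII}. Our $NB$ cross section is twice the one quoted there. The difference would only rescale $C$ by $13\%$ at fixed $\kappa$.} For a neutrino of momentum $k$ we insert $\hat s=2kp(1-\cos\vartheta)$ and integrate with $\int\frac{\dd^3p}{(2\pi)^3}\,\ee^{-p/T}(1-\cos\vartheta)$. The rate matrix for flavour $\alpha$ is then
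\begin{equation}
\label{eq:rate}
\varGamma^\alpha_{ij}=\gamma_0\,kT^4\,C_{\alpha i}^*C_{\alpha j},\qquad
\gamma_0=\frac{7}{6\pi}\cdot2\cdot\frac43\cdot\frac{3}{\pi^2}=\frac{28}{3\pi^3}.
\end{equation}
We write $\varGamma=\sum_\alpha\varGamma^\alpha$.

\subsection{Transport equations}
\label{sec:2.3}

Let $\rho(k)$ and $\bar\rho(k)$ be the $2\times2$ matrices of densities for the two helicities. Define $x\coloneqq k/T$, $f\coloneqq\ee^{-x}$, $\xi_\alpha\coloneqq(\mu_{L_\alpha}+\mu_H)/T$ and $Y_{\Delta\alpha}\coloneqq\frac13Y_B-Y_{L_\alpha}$. For relativistic singlets, to second order in their couplings, the transport equations are~\cite{GL,BS}
\begin{subequations}
\label{eq:QKE}
\begin{align}
\dot\rho&=-\ii[\Omega,\rho]-\frac12\sum_\alpha\bigl\{\varGamma^\alpha,\rho-f(1+\xi_\alpha)\bigr\},\\
\dot{\bar\rho}&=-\ii[\Omega^*,\bar\rho]-\frac12\sum_\alpha\bigl\{\varGamma^{\alpha*},\bar\rho-f(1-\xi_\alpha)\bigr\},\\
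s\dot Y_{\Delta\alpha}&=-\int\!\frac{\dd^3k}{(2\pi)^3}\,
\tr\Bigl[\varGamma^\alpha\bigl(\rho-f(1+\xi_\alpha)\bigr)-\varGamma^{\alpha*}\bigl(\bar\rho-f(1-\xi_\alpha)\bigr)\Bigr].
\label{eq:QKEc}
\end{align}
\end{subequations}
They are linearised in the departures from equilibrium. The dot follows a comoving mode, $s$ is the entropy density, and $\Omega=\diag(M_1^2,M_2^2)/(2k)+V$ contains the Hermitian thermal potential $V$.

Refs.~\cite{GL,BS} derive these equations for a linear coupling of $N$ to the SM operator $\tilde H^\dagger L$. The dipole is also linear in $N$, and its SM factor carries the same charges. The derivation therefore applies with the rate~(\ref{eq:rate}). We add no further CP source.

\section{CP sources for a non-degenerate spectrum}
\label{sec:3}

\subsection{Departure from equilibrium}
\label{sec:3.1}

Momenta redshift as $\dot k=-\Hub k$, while entropy conservation gives $\dot T=-3c_s^2\Hub T$. Along a comoving mode, therefore,
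\begin{equation}
\label{eq:zeta}
\dot f=\zeta\,\Hub\,xf,\qquad
\zeta\coloneqq1-3c_s^2\simeq\frac13\frac{\dd\ln g_{\star s}}{\dd\ln T}.
\end{equation}
The deviations $\delta\rho\coloneqq\rho-f$ and $\delta\bar\rho\coloneqq\bar\rho-f$ are driven by $-\zeta\Hub xf$. This term survives for $M_i/T\to0$, because the SM couplings run.

The highest complete order of the QCD pressure gives $\zeta\simeq2.4\times10^{-4}$ at $T\simeq2\times10^6\GeV$ (app.~\ref{sec:C}). We use $\zeta=2\times10^{-4}$ as a reference value. The series converges slowly, so we keep $\zeta$ explicit and determine in sec.~\ref{sec:5.2} how small it may be.

\subsection{Flavour-resolved source}
\label{sec:3.2}

This subsection exhibits the leading term for general couplings. The controlled solution follows in sec.~\ref{sec:5}. If $\Delta M^2/(2k)$ is the fastest rate in eq.~(\ref{eq:QKE}), the coherence adjusts to the populations:
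\begin{equation}
\delta\rho_{12}\simeq-\frac{\ii k}{\Delta M^2}\,\varGamma_{12}\,(\delta\rho_{11}+\delta\rho_{22})
+\frac{2k}{\Delta M^2}\,V_{12}\,(\delta\rho_{22}-\delta\rho_{11}).
\end{equation}
The same holds for $\delta\bar\rho_{12}$ with $\varGamma_{12}^*$ and $V_{12}^*$. In eq.~(\ref{eq:QKEc}) the $V_{12}$ terms cancel between the helicities, leaving
\begin{equation}
\label{eq:source}
s\dot Y_{\Delta\alpha}\big|_{\rm source}
=\frac{4\gamma_0^2T^8}{\Delta M^2}\,
{\rm Im}\bigl[C_{\alpha1}^*C_{\alpha2}(C^\dagger C)_{21}\bigr]
\int\!\frac{\dd^3k}{(2\pi)^3}\,k^3\tr\delta\rho .
\end{equation}
This invariant is the one that multiplies the self-energy function $f_{S_b}$ in ref.~\cite{TakadaII}. It sums to zero over $\alpha$, so the source creates flavour asymmetries with no net $B-L$.

\section{Kinetics of the flavour asymmetries}
\label{sec:4}

\subsection{Flavour structure}
\label{sec:4.1}

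We choose couplings with a $\mu$--$\tau$ reflection symmetry~\cite{HS},
\begin{equation}
\label{eq:texture}
C_{ei}=0,\qquad C_{\mu1}=C_{\tau1}=C,\qquad C_{\tau2}=C_{\mu2}^*=C\,\ee^{\ii\pi/4},
\end{equation}
where $C$ is real. The source~(\ref{eq:source}) is non-zero for generic couplings, and the symmetry serves to make the washout solvable. With $c\coloneqq1/\sqrt2$ and $\varGamma_0\coloneqq2\gamma_0C^2T^5$,
\begin{equation}
\varGamma^{\tau}=\varGamma^{\mu*}=\tfrac12x\varGamma_0\,(1+c\,\sigma_x-c\,\sigma_y),\qquad
V=V_0+\tfrac12x\varGamma_0\,(\nu_x\sigma_x+\nu_z\sigma_z).
\end{equation}
This is the most general potential that respects the reflection.

The dipole contribution to $V$ is proportional to $C^\dagger C$ and of the same order as $\varGamma$. It has $\nu_z=0$, and $\nu_x$ of order one up to a logarithm. Dimension-eight operators can also contribute to $V$. We therefore allow arbitrary functions $\nu_{x,z}$ of momentum and time, with $|\nu_{x,z}|\leqslant\bar\nu_{x,z}$. They affect only our error bound, through
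\begin{equation}
\cD\coloneqq(1+7\bar\nu_z)\sqrt{1+\bar\nu_x^2+2\bar\nu_z^2}.
\end{equation}

\subsection{Reduced transport system}
\label{sec:4.2}

For $T\ll10^9\GeV$ the muon and tau Yukawa interactions are in equilibrium. Equations~(\ref{eq:QKE}) are then invariant under $\rho\leftrightarrow\bar\rho$ together with $Y_{\Delta\mu}\leftrightarrow-Y_{\Delta\tau}$. Our initial conditions share this symmetry, so $\bar\rho=\rho$, $Y_{\Delta\mu}=-Y_{\Delta\tau}$ and $Y_{\Delta e}=0$ at all times.

The Higgs and quark chemical potentials then vanish. Each flavour asymmetry is shared by a doublet and a charged singlet, that is, by three Weyl fermions of susceptibility $T^2/6$. With $\xi\coloneqq\xi_\tau=-\xi_\mu$,
\begin{equation}
\label{eq:Ymu}
Y_{\Delta\mu}=\frac{\xi T^3}{2s}=\frac{45}{4\pi^2g_\star}\,\xi .
\end{equation}

As the time variable we use
\begin{equation}
u\coloneqq\frac{\varGamma_0}{3\Hub}=\Bigl(\frac{T}{T_d}\Bigr)^3,\qquad\dot u=-\varGamma_0,
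\end{equation}
which defines the decoupling temperature $T_d$. It decreases from $u_R=(T_R/T_d)^3$ to $0$. The ratio of the collision rate to the oscillation frequency is
\begin{equation}
\label{eq:theta}
\theta\coloneqq\frac{x\varGamma_0}{\Delta M^2/(2k)}=\frac{x^2u^2}{\kappa},\qquad
\kappa=\frac{\gamma_0}{9}\,C^2\Delta M^2M_0^2=\frac{\Delta M^2M_0}{6T_d^3}.
\end{equation}

Write $\delta\rho=f\,(P_0+\bm P\cdot\bm\sigma)$, and let a prime denote $-\partial_u$. We keep $\zeta$ only in the driving term, since elsewhere it gives relative corrections of order $\zeta$. Equations~(\ref{eq:QKE}) and (\ref{eq:zeta}) become
\begin{subequations}
\label{eq:Bloch}
\begin{align}
P_0'&=-x(P_0+cP_x)-\frac{\zeta x}{3u},\label{eq:P0}\\
P_x'&=-\omega P_y-x(P_x+cP_0),\label{eq:Px}\\
P_y'&=\omega P_x-x\nu_xP_z-x(P_y+c\,\xi),\\
P_z'&=x\nu_xP_y-xP_z,\\
\xi'&=-\int_0^\infty\!\dd x\,W(x)\,(\xi+cP_y),\label{eq:xi}
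\end{align}
\end{subequations}
where
\begin{equation}
\omega\coloneqq-\frac x\theta+x\nu_z,\qquad
W(x)\coloneqq\frac{2}{\pi^2}\,x^3\ee^{-x},\qquad
w\coloneqq\int_0^\infty\!\dd x\,W=\frac{12}{\pi^2}.
\end{equation}
This system retains the momentum dependence, the oscillations, the washout and the back-reaction of $\xi$ on the neutrinos.

\subsection{Conversion and freeze-out baryon asymmetry}
\label{sec:4.3}

Once $u\ll1$, the three $Y_{\Delta\alpha}$ are conserved until the neutrino Yukawa interactions become fast. We take $y_{ei}=y_{\mu i}=0$ and real $y_{\tau i}$, so that $Y_{\Delta e}$ and $Y_{\Delta\mu}$ remain conserved. At $T\sim M_i$ all SM interactions are in equilibrium. The usual conditions of chemical equilibrium and hypercharge neutrality~\cite{HT} give
\begin{equation}
\xi_\alpha=-\frac{6s}{T^3}\Bigl(\frac13Y_{\Delta\alpha}+\frac{20}{711}Y_{B-L}\Bigr),\qquad
Y_B=\frac{28}{79}\,Y_{B-L},\qquad Y_{B-L}=\sum_\alpha Y_{\Delta\alpha}.
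\end{equation}
Inverse decays into the Majorana state $N_i$ reduce $\xi_\tau$ by the standard factor~\cite{BDP}
\begin{equation}
\exp\Bigl[-\frac{514}{711}\,\frac{K_i}{4}\int_0^{M_i/T}\!\dd z\,z^3\mathrm K_1(z)\Bigr],\qquad
K_i=\frac{y_{\tau i}^2M_0}{8\pi M_i}.
\end{equation}
Take $y_{\tau i}=10^{-6}$, the natural seesaw size, and $M_2=1~{\rm TeV}$. Then $K_2\simeq28$, and the integral exceeds $4$ at $T=160\GeV$. Thus $N_2$ alone suppresses $\xi_\tau$ by $\ee^{-20}$ before the electroweak crossover. Both neutrinos decay close to equilibrium, so they cause no significant dilution.

Setting $\xi_\tau=0$ and $Y_{\Delta e}=0$ gives $Y_{B-L}=\frac{237}{257}Y_{\Delta\mu}$. With eq.~(\ref{eq:Ymu}),
\begin{equation}
\label{eq:YB}
\YFO=\frac{84}{257}\,Y_{\Delta\mu}=\frac{84}{257}\,\frac{45}{4\pi^2g_\star}\,\xi(0)=3.49\times10^{-3}\,\xi(0),
\end{equation}
where $\xi(0)$ is the solution of eq.~(\ref{eq:Bloch}) at $u\to0$.

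The zeros in $y_{\alpha i}$ need not be exact. For $|y_{\mu i}|\lesssim3\times10^{-8}$ and the masses of sec.~\ref{sec:5.4}, less than $10\%$ of $Y_{\Delta\mu}$ is lost. If $\xi_e$ is erased as well, $84/257$ becomes $84/277$.

\subsection{Approximations}
\label{sec:4.4}

The bounds of sec.~\ref{sec:5} are exact statements about eq.~(\ref{eq:Bloch}). The physical approximations behind that system and behind eq.~(\ref{eq:YB}) are listed here, with estimates for the first benchmark of sec.~\ref{sec:5.4}, where $T_d\simeq1.7\times10^6\GeV$.

(i) Helicity flips and mass corrections to the rates are of relative order $M_i^2/T_d^2<10^{-6}$. The masses also shift the driving term by $M_i^2/k^2\sim10^{-8}\ll\zeta$.

(ii) The Yukawa-induced rate at $T_d$ is about $10^{-2}y_{\tau i}^2T$, or $3\times10^{-4}$ of the dipole rate. Their interference is at most twice the geometric mean, about $3\%$.

(iii) We neglect the running of $C$ and $\zeta$ during decoupling, the contribution of $N_i$ to $g_\star$, and broken-phase corrections to eq.~(\ref{eq:YB}). We estimate each at $10\%$ or less.

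(iv) We neglect quantum statistics and higher orders in the SM couplings in the collision terms. We expect them to matter at the level of tens of per cent. A change in the normalisation $\gamma_0$ is absorbed into $C$.

\section{Results}
\label{sec:5}

\subsection{Solution with a bounded remainder}
\label{sec:5.1}

Let $\bm P=0$ and $\xi=0$ at $u=u_R$. Define the leading approximations to $P_0$ and $P_y$ by
\begin{equation}
\label{eq:q}
q_0'=-xq_0-\frac{\zeta x}{3u},\qquad q_0(u_R)=P_0(u_R),\qquad q_y\coloneqq c\,\theta\,q_0 .
\end{equation}
We use the scalar product $\langle g_1,g_2\rangle\coloneqq\int_0^{u_R}\dd u\int_0^\infty\dd x\,Wg_1g_2$ and its norm. In app.~\ref{sec:A} we prove that, for every $\kappa>0$, the solution of eq.~(\ref{eq:Bloch}) obeys
\begin{equation}
\label{eq:bound}
\bigl|\xi(0)-\xi_0\bigr|\leqslant\frac{5.66\,\cD}{\kappa}\sqrt{h^2+2\cE_R},\qquad
\xi_0\coloneqq-c\,\langle\ee^{-wu},q_y\rangle,
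\end{equation}
where
\begin{equation}
\label{eq:h}
h\coloneqq\|q_y\|+\sqrt2\,\|q_y'/x\|,\qquad
\cE_R\coloneqq\int_0^\infty\!\dd x\,\frac Wx\,q_y(u_R)^2 .
\end{equation}
Since $q_y\propto1/\kappa$, the leading term is of order $1/\kappa$ and the error is of order $1/\kappa^2$. The leading term does not depend on the thermal potential. The bound includes the hard modes, for which $\theta$ is not small.

\subsection{Thermal initial conditions}
\label{sec:5.2}

For $P_0(u_R)=0$,
\begin{equation}
q_0=-\frac{\zeta}{3}\int_0^{u_R-u}\!\dd t\,\frac{x\,\ee^{-xt}}{u+t}.
\end{equation}
The momentum integral in $\xi_0$ is $\int_0^\infty\dd x\,x^6\ee^{-x(1+t)}=720/(1+t)^7$. Hence
\begin{equation}
\label{eq:eta}
\xi_0=\frac{5\pi^2}{18}\,\frac{\zeta}{\kappa}\,\eta,\qquad
\eta\coloneqq6w^2\int_0^{u_R}\!\dd u\int_0^{u_R-u}\!\dd t\,\frac{u^2\ee^{-wu}}{(u+t)(1+t)^7}.
\end{equation}
We now insert this into eq.~(\ref{eq:YB}) and use the estimates of app.~\ref{sec:B}. For $T_R\geqslant2T_d$, that is $u_R\geqslant8$, we obtain our main result:
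\begin{equation}
\label{eq:R}
\boxed{\;\YFO=\frac{525}{514}\,\frac{\zeta}{g_\star\kappa}\,(\eta+R),\qquad
0.83<\eta<0.91,\qquad|R|\leqslant\frac{12\,\cD\,u_R^{3/2}}{\kappa}.\;}
\end{equation}
Conjugating the couplings~(\ref{eq:texture}) reverses the sign of $\YFO$, so the sign of $\zeta$ does not affect viability.

For $u_R=8$ we have $|R|\leqslant272\,\cD/\kappa$. The choice $\kappa=655\,\cD$ then gives
\begin{equation}
|\YFO|\geqslant6\times10^{-6}\,|\zeta|/\cD .
\end{equation}
The yield is continuous in $\kappa$ and vanishes as $\kappa\to\infty$. Some value of $C$ therefore reproduces $\Yobs$ exactly whenever
\begin{equation}
\label{eq:zetamin}
|\zeta|\geqslant1.5\times10^{-5}\,\cD .
\end{equation}
This sufficient condition does not involve the mass ratio. The reference value of $\zeta$ meets it for all $\cD\leqslant13$.

\subsection{Vanishing initial abundance}
\label{sec:5.3}

Now take $P_0(u_R)=-1$ and set $\zeta=0$. By linearity, the trace anomaly would simply add the contribution of sec.~\ref{sec:5.2}.\footnote{Here $\delta\rho$ is initially of order $f$, and eq.~(\ref{eq:QKE}) omits terms of order $\xi\,\delta\rho$. They arise only from the $N\bar L$ channel, which is $1/7$ of the rate. At leading order they lower the washout exponent by at most $w/21\simeq0.06$.} Then $q_0=-\ee^{-x(u_R-u)}$ and
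\begin{equation}
\label{eq:empty}
\xi_0=\frac{120}{\pi^2\kappa}\int_0^{u_R}\!\dd u\,\frac{u^2\ee^{-wu}}{(1+u_R-u)^6}.
\end{equation}
For $u_R=2$, eq.~(\ref{eq:bound}) and app.~\ref{sec:B} give
\begin{equation}
\label{eq:emptybound}
\YFO\geqslant\frac{2.43\times10^{-3}}{\kappa}\Bigl(1-\frac{660\,\cD}{\kappa}\Bigr).
\end{equation}
This branch needs no knowledge of $\zeta$, but it idealises reheating as instantaneous.

Equation~(\ref{eq:empty}) also shows how the initial abundance is forgotten at leading order. For $T_R=3T_d$, splitting the integral at $u=18$ bounds it by $2\times10^{-6}/w^3+18^2\ee^{-18w}/5<1.2\times10^{-6}$. At the reference value of $\zeta$, an empty and a thermal initial state then give values of $\xi_0$ that differ by less than $4\%$.

\subsection{Benchmarks}
\label{sec:5.4}

We keep $M_1=500\GeV$, as in ref.~\cite{TakadaII}, and set $M_2=1~{\rm TeV}$ and $y_{\tau i}=10^{-6}$. Table~\ref{tab:1} follows from eqs.~(\ref{eq:theta}), (\ref{eq:R}) and (\ref{eq:emptybound}).

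\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
initial state&$u_R$&$\kappa$&$C~[{\rm GeV}^{-2}]$&$T_R~[{\rm GeV}]$&$\YFO$\\
\midrule
thermal&8&$1.9\times10^4$&$1.2\times10^{-18}$&$3.3\times10^6$&$(7.9\text{--}9.6)\times10^{-11}$\\
thermal&8&$2\times10^3$&$4.0\times10^{-19}$&$7.1\times10^6$&$\geqslant4.0\times10^{-10}$\\
empty&2&$2.7\times10^7$&$4.6\times10^{-17}$&$1.9\times10^5$&$\geqslant8.9\times10^{-11}$\\
empty&2&$10^4$&$8.9\times10^{-19}$&$2.6\times10^6$&$\geqslant1.9\times10^{-7}$\\
\bottomrule
\end{tabular}
\caption{Yields for $M_2=2M_1=1~{\rm TeV}$ and any thermal potential with $\cD\leqslant3$, for example $\bar\nu_z=0$ and $\bar\nu_x\leqslant2.8$. The thermal rows use $\zeta=2\times10^{-4}$ and scale linearly with it. The bounds do not include the physical uncertainties of sec.~\ref{sec:4.4}.}
\label{tab:1}
\end{table}

For other spectra, the first row translates into
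\begin{equation}
C\sqrt{\Delta M^2}\simeq1.1\times10^{-15}\GeV^{-1},\qquad
T_d\simeq1.8\times10^6\GeV\,\Bigl(\frac{\Delta M^2}{{\rm TeV}^2}\Bigr)^{1/3}.
\end{equation}
With $y_{\tau i}^2\propto M_i$, the assumptions of sec.~\ref{sec:4} hold for generic non-degenerate masses between $500\GeV$ and $10^5\GeV$, which includes strongly hierarchical spectra.

\section{Discussion and outlook}
\label{sec:6}

\subsection{Why no resonance is needed}

For the first benchmark, the CP asymmetry of a broken-phase dipole decay is of order $C^2v^2M_1^2/(4\pi)\sim10^{-27}$. Our result is therefore consistent with the suppression found in ref.~\cite{TakadaI}. The scatterings that dominate eq.~(\ref{eq:eta}) have $x\simeq6$ and $u\simeq2$, so their asymmetry is of order $\theta\sim10^{-2}$. This is large enough to compensate for the small departure from equilibrium.

The dependence on the coupling is also reversed. At fixed temperature the asymmetry per collision is proportional to $C^2T^6$. The asymmetry that survives is made at $T_d\propto C^{-2/3}$, so $\YFO\propto1/C^2$ for large $\kappa$. A small Wilson coefficient, which is the obstacle in the decay mechanism, here increases the yield.

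\subsection{Validity of the EFT and other observables}

All rows of table~\ref{tab:1} have $CT_R^2\lesssim2\times10^{-5}$, so the dipole is perturbative. If it has one-loop size, $C=g'/(16\pi^2\Lambda^2)$, then $\Lambda>10\,T_R$ in every row, with $\Lambda\simeq4\times10^7\GeV$ in the first.

The broken-phase moment of that benchmark is $Cv/\sqrt2\simeq2\times10^{-16}\GeV^{-1}$. The light-neutrino mass from two dipole insertions is of order $C^2v^2M_i^3/(16\pi^2)\lesssim10^{-15}~{\rm eV}$. The dipoles are thus safe from laboratory constraints, and also beyond laboratory reach.

\subsection{Open theoretical issues}

(i) Equation of state. The value of $\zeta$ is the largest uncertainty of the thermal branch. Condition~(\ref{eq:zetamin}) leaves a margin, but we have not proved a lower bound on $|\zeta|$ in the SM.

(ii) UV completion. Generic loops that generate $C$ also shift the Yukawa couplings by about $C\Lambda^2/g'$, which is of order $10^{-2}$ for the estimate above. The much smaller couplings of sec.~\ref{sec:4.3} then require a symmetry or a cancellation. Other dipole-dominated EFTs share this issue, but our higher cutoff makes it more severe. A completion must also keep the other operators containing $N$ subdominant. We have not constructed one.

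(iii) Light-neutrino masses. We used an independent Weinberg operator. Storing the asymmetry in the electron flavour might allow the two $N_i$ to account for the oscillation data by themselves.

\section{Conclusions}
\label{sec:7}

(i) Within the dipole EFT, EMLG with electroweak-scale right-handed neutrinos does not require a resonance. Masses of $500\GeV$ and $1~{\rm TeV}$ reproduce the observed BAU, where the latest resonant analysis needs a relative splitting of $2.3\times10^{-8}$ or less.

(ii) Thermal initial conditions can be retained. The trace anomaly of the SM plasma supplies the departure from equilibrium as the dipole decouples, subject to condition~(\ref{eq:zetamin}). For a vanishing initial abundance that condition is not needed.

(iii) The yields~(\ref{eq:R}) and (\ref{eq:emptybound}) follow from the momentum-resolved transport equations with a proven remainder bound, which also covers the thermal potential.

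\appendix

\section{Proof of the remainder bound}
\label{sec:A}

\subsection{An exact identity for the asymmetry}

For each $x$, define
\begin{equation}
(\cS g)(u)\coloneqq\int_u^{u_R}\!\dd u_1\,x\,\ee^{-x(u_1-u)}g(u_1),\qquad
(\cS^\dagger g)(u)=\int_0^{u}\!\dd u_1\,x\,\ee^{-x(u-u_1)}g(u_1).
\end{equation}
Both operators have norm at most one, by Young's inequality. Equations~(\ref{eq:xi}), (\ref{eq:Px}) and (\ref{eq:P0}) give, respectively,
\begin{equation}
\xi(0)=-c\,\langle\ee^{-wu},P_y\rangle,\qquad
P_y=\theta\Bigl(cP_0+P_x+\frac{P_x'}{x}+\nu_zP_y\Bigr),\qquad
P_0=q_0-c\,\cS P_x .
\end{equation}
Set $A\coloneqq c\,\theta\,\ee^{-wu}$, combine the three relations, and integrate the $P_x'$ term by parts. The boundary term at $u_R$ vanishes because $P_x(u_R)=0$. The one at $u=0$ vanishes because $A\propto u^2$ and the quantity $\cE$ defined below stays bounded. We find
\begin{equation}
\label{eq:identity}
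\xi(0)-\xi_0=-\langle G,P_x\rangle-\langle A,\nu_zP_y\rangle,\qquad
G\coloneqq A+\frac{\partial_uA}{x}-\frac12\cS^\dagger A .
\end{equation}
Since $A$ vanishes at $u=0$, we have $A-\cS^\dagger A=\cS^\dagger(\partial_uA/x)$. It follows that
\begin{equation}
G=\frac12A+\Bigl(1+\frac12\cS^\dagger\Bigr)\frac{\partial_uA}{x}.
\end{equation}
Extending the $u$ integrals to infinity gives
\begin{equation}
\label{eq:Anorm}
\|A\|^2\leqslant\frac{7!\,4!}{\pi^2(2w)^5\kappa^2}<\Bigl(\frac{12.01}{\kappa}\Bigr)^2,\qquad
\Bigl\|\frac{\partial_uA}{x}\Bigr\|^2\leqslant\frac{5!}{4\pi^2w^3\kappa^2}<\Bigl(\frac{1.31}{\kappa}\Bigr)^2,
\end{equation}
and hence $\|G\|<8/\kappa$.

\subsection{Dissipation inequality}

It remains to bound $\|P_x\|$ and $\|P_y\|$. Let $e_0\coloneqq P_0-q_0$ and $e_y\coloneqq P_y-q_y$. From eqs.~(\ref{eq:Bloch}) and (\ref{eq:q}),
\begin{equation}
\begin{aligned}
e_0'&=-x(e_0+cP_x),\\
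P_x'&=-\omega e_y-x(P_x+ce_0)-x\nu_zq_y,\\
e_y'&=\omega P_x-x\nu_xP_z-x(e_y+c\,\xi)-xq_y-q_y',\\
P_z'&=x\nu_xe_y-xP_z+x\nu_xq_y,\\
\xi'&=-\textstyle\int\dd x\,W(\xi+ce_y+cq_y).
\end{aligned}
\end{equation}
Consider
\begin{equation}
\cE\coloneqq\xi^2+\int\!\dd x\,\frac Wx\,\bigl(e_0^2+P_x^2+e_y^2+P_z^2\bigr),
\end{equation}
whose initial value is $\cE_R$. The rotations generated by $\omega$ and $\nu_x$ cancel in its derivative:
\begin{equation}
\label{eq:energy}
\begin{split}
\tfrac12\cE'={}&-\int\!\dd x\,W\bigl[(e_0^2+2ce_0P_x+P_x^2)+Q^2+P_z^2\bigr]\\
&-\int\!\dd x\,W\Bigl[q_y\,(\nu_zP_x-\nu_xP_z+e_y+c\,\xi)+\frac{q_y'}{x}\,e_y\Bigr],
\end{split}
\end{equation}
where $Q\coloneqq(e_y^2+2c\,e_y\xi+\xi^2)^{1/2}$. Because $c^2=1/2$, completing squares gives
\begin{equation}
e_0^2+2ce_0P_x+P_x^2\geqslant\tfrac12P_x^2,\qquad|e_y+c\,\xi|\leqslant Q,\qquad|e_y|\leqslant\sqrt2\,Q .
\end{equation}
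Introduce the three-component vectors
\begin{equation}
\bm Z\coloneqq\bigl(\|P_x\|/\sqrt2,\ \|Q\|,\ \|P_z\|\bigr),\qquad
\bm F\coloneqq h\,\bigl(\sqrt2\,\bar\nu_z,\ 1,\ \bar\nu_x\bigr).
\end{equation}
Integrating eq.~(\ref{eq:energy}) over time and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\tfrac12\cE_{\rm final}+|\bm Z|^2\leqslant\tfrac12\cE_R+\bm F\cdot\bm Z .
\end{equation}
This holds with the integration stopped at any $u>0$. It shows that $\cE\leqslant\cE_R+|\bm F|^2/2$ throughout and that $\bm Z$ stays finite as $u\to0$.

Let $J\coloneqq[(1+\bar\nu_x^2+2\bar\nu_z^2)(h^2+2\cE_R)]^{1/2}$, so that $h\leqslant J$. Dropping $\cE_{\rm final}\geqslant0$ gives $|\bm Z-\bm F/2|\leqslant J/2$. Therefore
\begin{equation}
\|P_x\|\leqslant\Bigl(\frac1{\sqrt2}+\bar\nu_z\Bigr)J,\qquad
\|Q\|\leqslant J,\qquad
\|P_y\|\leqslant\|q_y\|+\sqrt2\,\|Q\|\leqslant(1+\sqrt2)J .
\end{equation}
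With eqs.~(\ref{eq:identity}) and (\ref{eq:Anorm}),
\begin{equation}
|\xi(0)-\xi_0|\leqslant\frac J\kappa\Bigl[8\Bigl(\frac1{\sqrt2}+\bar\nu_z\Bigr)+12.01\,(1+\sqrt2)\,\bar\nu_z\Bigr]
\leqslant5.66\,(1+7\bar\nu_z)\,\frac J\kappa ,
\end{equation}
which proves eq.~(\ref{eq:bound}).

The potential entered only through $\|\nu_xq_y\|$, $\|\nu_zq_y\|$ and $\|\nu_zA\|$. The constants $\bar\nu_{x,z}$ may thus be replaced by bounds on the corresponding root-mean-square values, so logarithms in $\nu_{x,z}$ are harmless.

\section{Evaluation of the integrals}
\label{sec:B}

\subsection{Thermal initial conditions}

Take $\zeta>0$ without loss of generality, and set $d\coloneqq\zeta/(3u)$, so that $q_0=-\cS d$ and $\cE_R=0$. Since $d$ decreases with $u$, we have $-d\leqslant q_0\leqslant0$. An integration by parts gives
\begin{equation}
0\leqslant q_0+d\leqslant d\,\Bigl[\ee^{-x(u_R-u)}+\frac1{xu}\Bigr].
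\end{equation}
The two terms in $q_y'/x=c\,\theta\,[-(q_0+d)-2q_0/(xu)]$ have opposite signs. Hence
\begin{equation}
|q_y|\leqslant\frac{c\,\zeta}{3\kappa}\,x^2u,\qquad
\frac{|q_y'|}{x}\leqslant\frac{c\,\zeta}{3\kappa}\bigl[x^2u\,\ee^{-x(u_R-u)}+2x\bigr].
\end{equation}
The required norms are
\begin{equation}
\|x^2u\|^2=\frac{3360}{\pi^2}u_R^3,\qquad
\|x^2u\,\ee^{-x(u_R-u)}\|^2\leqslant\frac{720}{\pi^2}u_R^2,\qquad
\|2x\|^2=\frac{960}{\pi^2}u_R .
\end{equation}
For $u_R\geqslant8$ they give $h\leqslant5.78\,\zeta\,u_R^{3/2}/\kappa$. The bound on $R$ follows because $5.66\times5.78<12\times5\pi^2/18$.

To bound $\eta$, regard $u$ and $t$ as independent random variables with densities $w^2u\,\ee^{-wu}$ and $6(1+t)^{-7}$. Their moments are $\mathbb E[u]=2/w$, $\mathbb E[t]=1/5$ and $\mathbb E[t^2]=1/10$. Then $\eta$ is the expectation of $u/(u+t)$ times the indicator of $u+t<u_R$. The Cauchy--Schwarz inequality gives the upper bound
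\begin{equation}
\eta\leqslant1-\mathbb E\Bigl[\frac t{u+t}\Bigr]\leqslant1-\frac{\mathbb E[t]^2}{\mathbb E[t(u+t)]}<0.91 .
\end{equation}
For the lower bound, let $b\coloneqq w/5$ and let $\mathrm E_1$ be the exponential integral. Jensen's inequality in $t$ gives
\begin{equation}
\mathbb E\Bigl[\frac u{u+t}\Bigr]\geqslant\mathbb E\Bigl[\frac u{u+1/5}\Bigr]=1-b+b^2\ee^b\,\mathrm E_1(b)>0.8372 .
\end{equation}
For $u_R\geqslant8$, the excluded region requires $u\geqslant6$ or $t\geqslant2$. Its probability is at most $(1+6w)\ee^{-6w}+3^{-6}<0.0071$. Thus $\eta>0.83$.

\subsection{Vanishing initial abundance}

Let $u_R=2$. On $1\leqslant u\leqslant2$ we have $u^2\ee^{-wu}\geqslant\ee^{-w}$. Keeping only this interval in eq.~(\ref{eq:empty}),
\begin{equation}
\xi_0\geqslant\frac{120}{\pi^2\kappa}\,\ee^{-w}\,\frac{31}{160}>\frac{0.697}{\kappa}.
\end{equation}
Here $q_y=-c\,\theta\,\ee^{-x(2-u)}$ and $q_y'/x=-q_y-2q_y/(xu)$. Using $u\leqslant2$ in the prefactors,
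\begin{equation}
\|q_y\|^2\leqslant\frac{5760}{\pi^2\kappa^2},\qquad
\Bigl\|\frac{2q_y}{xu}\Bigr\|^2\leqslant\frac{192}{\pi^2\kappa^2},\qquad
\cE_R=\frac{11520}{\pi^2\kappa^2}.
\end{equation}
These give $(h^2+2\cE_R)^{1/2}<81/\kappa$, so $|\xi(0)-\xi_0|<460\,\cD/\kappa^2$. Equation~(\ref{eq:emptybound}) then follows from eq.~(\ref{eq:YB}).

\section{Estimate of the trace anomaly}
\label{sec:C}

Let $a\coloneqq\alpha_s(2\pi T)/\pi$. For six massless quark flavours the QCD pressure is $\frac{8\pi^2}{45}T^4\Phi(a)$, with~\cite{ZK,BN}
\begin{equation}
\Phi(a)=\frac{79}{16}-13.125\,a+84.85\,a^{3/2}+\bigl[318.2+135\ln(2a)\bigr]a^2-1415\,a^{5/2}+\cdots .
\end{equation}
Its contribution to $g_{\star s}$ is $16\Phi$, up to derivative terms that change $\zeta$ by a few per cent. With $\dd a/\dd\ln T=-7a^2/2$, eq.~(\ref{eq:zeta}) gives
\begin{equation}
\zeta_{\rm QCD}\simeq-\frac{56\,a^2}{3g_\star}\,\frac{\dd\Phi}{\dd a}.
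\end{equation}
At $T=2\times10^6\GeV$ one has $a\simeq0.0145$. Truncating $\Phi$ after the orders $a$, $a^{3/2}$, $a^2$ and $a^{5/2}$ gives $10^4\,\zeta_{\rm QCD}\simeq4.8$, $-0.8$, $0.2$ and $2.4$. We omit the top-Yukawa and electroweak terms, whose leading orders are smaller than that of QCD. The spread reflects the well-known slow convergence of the thermal series, discussed for the SM in ref.~\cite{SS}. Our reference value is therefore an estimate.

\end{document}
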